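# Weak Polynomial Identities and the Amitsur–Levitzki Problem for Matrices with Involution

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the least degree of a polynomial identity with involution of $M_n(F)$, over a field of characteristic zero or greater than $2n-2$. For the transpose involution we prove that there is no identity of degree less than $2n-3$. For every even $n\ge 4$ we write down a weak identity of the skew-symmetric matrices of exactly this degree. Hence the least degree is $2n-3$ for even $n\geq 4$, and it is $2n-3$ or $2n-2$ for odd $n$. For the symplectic involution we obtain the lower bound $\frac32 n-1$. The main tool is a specialization of the invariants of the orthogonal group which turns an identity into a combination of long cycles in the symmetric group.

## 1 Introduction

By the theorem of Amitsur and Levitzki [1], the least degree of a polynomial identity of $M_n(F)$ is $2n$, and it is attained by the standard polynomial $s_{2n}$. When the variables are confined to a subspace $W\subset M_n(F)$, one obtains the weak identities of Razmyslov [12], whose degree may be smaller; see the survey [5]. Among the classical choices for $W$ are the spaces of symmetric and skew elements of an involution. Allowing variables of both kinds leads to the $*$-identities. A basic question about them is the analogue of the Amitsur–Levitzki problem: what is their least degree?

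The known upper bounds are close to $2n$. Kostant [10], for even $n$, and Rowen [16], for all $n$, proved that $s_{2n-2}$ vanishes on the skew-symmetric matrices. Rowen [17] proved the same for the matrices which are symmetric under the symplectic involution, and Hill [9] found an identity of degree $2n-3$ for these.

The known lower bounds are close to $n$. Giambruno [8] showed that for $n>2$ a $*$-identity has degree at least $n+1$. In the symplectic case Drensky and Giambruno [7] raised this to $n+2$. For the transpose involution, D'Amour and Racine [2] described the identities of least degree when $n\le4$. As far as we know, the gap of a factor two has remained open for both involutions.

Di Vincenzo and La Scala [4] computed the weak identities of $M_{1,1}(E)$ by passing to multilinear invariants of the orthogonal group, in the characteristic free form of De Concini and Procesi [3]. In this paper we use the same invariants to close the gap for the transpose involution.

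More precisely, we prove that $M_n(F)$ with the transpose has no $*$-identity of degree less than $2n-3$, and that for even $n\geq4$ this degree is attained by a weak identity of the skew-symmetric matrices. The algebra $M_{1,1}(E)$ reappears in the extremal case: in characteristic zero, the star-free part of a multilinear $*$-identity of degree $2n-3$ is an ordinary identity of $M_{1,1}(E)$. For the symplectic involution we prove the lower bound $\frac32n-1$.

Two questions are not settled here. For the transpose and odd $n\ge5$ we do not decide between $2n-3$ and $2n-2$. For the symplectic involution and $n\geq6$ our bound does not reach Hill's.

Some of the techniques are borrowed. The twist of a combination of long cycles by the sign character comes from Razmyslov's work on the Nagata–Higman theorem [13]. The encoding of alternating polynomials by a matrix with Grassmann entries is due to Rosset [15]. The Pfaffian of Section 3 is a determinant-pfaffian in the sense of Lopatin and Zubkov [11]. The new step in the lower bound is the specialization of Section 4, which allows the sign twist to be applied to orthogonal invariants.

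## 2 Basics

Let $F$ be a field of characteristic different from 2, and let $F\langle X,*\rangle$ be the free associative algebra on $x_1,x_1^*,x_2,x_2^*,\dots$. Let $R$ be an algebra with an $F$-linear involution $*$. A *$*$-identity* of $R$ is a non-zero element of $F\langle X,*\rangle$ which vanishes for all substitutions of the $x_i$ in $R$.

Write $R=R^+\oplus R^-$ for the decomposition into symmetric and skew elements. A *weak identity* of the pair $(R,R^-)$ is a non-zero ordinary polynomial which vanishes on $R^-$. Replacing $x_i$ by $x_i-x_i^*$ turns it into a $*$-identity of the same degree.

The elements $x_i\pm x_i^*$ are also free generators of $F\langle X,*\rangle$, and they range independently over $R^{\pm}$. The usual linearization therefore derives from any $*$-identity a *typed* identity of the same or smaller degree. By this we mean an ordinary multilinear polynomial in which each variable is declared symmetric or skew, and which vanishes for all substitutions respecting the types. Multiplying by new variables, we may raise its degree at will.

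Replacing each variable of a typed identity by $x_i\pm x_i^*$, we get a *multilinear* $*$-identity. Each of its monomials contains exactly one of $x_i,x_i^*$, for $1\le i\le d$, where $d$ is the degree.

The existence of a multilinear identity of given degree is not affected by extension of the scalars. So we assume from now on that $F$ is algebraically closed. Up to isomorphism, $M_n(F)$ has then the transpose involution and, for even $n$, the symplectic one. We denote by $d_t(n)$ and $d_s(n)$ the least degrees of their $*$-identities. In both cases the form $\operatorname{tr}(ab)$ is non-degenerate on $R$, on $R^+$ and on $R^-$.

Suppose that the characteristic is zero or greater than $N$. Then
$$F\mathbb S_N=\bigoplus_{\mu\vdash N}I_\mu,$$
where $I_\mu$ is the simple ideal corresponding to the partition $\mu$. The *support* of $\phi\in F\mathbb S_N$ is the set of those $\mu$ for which the component of $\phi$ in $I_\mu$ is non-zero. We write $\mu'$ for the conjugate partition. The automorphism
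$$\omega:\sigma\mapsto\operatorname{sgn}(\sigma)\,\sigma$$
of $F\mathbb S_N$ maps $I_\mu$ onto $I_{\mu'}$. For a subset $I\subset\{1,\dots,N\}$ we put $a_I=\sum\operatorname{sgn}(\sigma)\sigma$, the sum running over the permutations of $I$.

## 3 An identity of degree $2n-3$

In this section $n=2m\geq4$. For $0\le h\le n-2$ put
$$c_h=\begin{cases}m-1&\text{if $h$ is even,}\\ -m&\text{if $h$ is odd,}\end{cases}$$
and define the multilinear polynomial
$$p_n=\sum_{h=0}^{n-2}c_h\sum_{\sigma\in\mathbb S_{2n-4}}\operatorname{sgn}(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(2h)}\;y\;x_{\sigma(2h+1)}\cdots x_{\sigma(2n-4)}.$$
Its degree is $2n-3$. Since $m$ and $m-1$ are coprime, it is non-zero over every field. The polynomial $p_4$ is, up to sign, the standard Lie polynomial of degree 5.

**Lemma 3.1** *Let $A,Y,Z$ be skew-symmetric $n\times n$ matrices over a commutative $\mathbb Q$-algebra, and suppose that $\det(1-tA)=1$. Put*
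$$G=(1-tA)^{-1},\qquad G'=(1+tA)^{-1},\qquad W=ZGYG'.$$
*Then the coefficient of $t^{n-3}$ in the power series $(\operatorname{tr}W)^2-2\operatorname{tr}(W^2)$ is zero.*

*Proof:* Let $\alpha,\beta$ be two more indeterminates. Since $(1-tA)^T=1+tA$, the matrix
$$M=\begin{pmatrix}\alpha Y&1-tA\\-(1+tA)&\beta Z\end{pmatrix}$$
is skew-symmetric of order $2n$. Its Pfaffian is a polynomial in $t,\alpha,\beta$ of total degree at most $n$, with constant term $\pm1$. A Schur complement gives
$$\det M=\det(1-tA)\det(1+tA)\det(1+\alpha\beta W)=\det(1+\alpha\beta W).$$
A power series with constant term 1 has a unique square root with constant term 1. Therefore
$$\pm\operatorname{Pf}M=\exp\big(\tfrac12\operatorname{tr}\log(1+\alpha\beta W)\big).$$
On the right, the coefficient of $\alpha^2\beta^2$ is $\frac18(\operatorname{tr}W)^2-\frac14\operatorname{tr}(W^2)$. The monomial $\alpha^2\beta^2t^{n-3}$ has degree $n+1$, so it does not occur on the left. ■

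**Proposition 3.2** *The polynomial $p_n$ vanishes on the skew-symmetric $n\times n$ matrices.*

*Proof:* The polynomial is multilinear with integer coefficients, so it is enough to evaluate it on rational skew-symmetric matrices $k_1,\dots,k_{2n-4},y$. Consider the Grassmann algebra over $\mathbb Q$ with generators $e_1,\dots,e_{2n-4},\gamma,\delta$, and put
$$K=\sum_i e_ik_i,\qquad A=K^2=\sum_{i<j}e_ie_j[k_i,k_j].$$
Then
$$e_1\cdots e_{2n-4}\;p_n(k_1,\dots,k_{2n-4},y)=\sum_{h=0}^{n-2}c_h\,A^hyA^{n-2-h}.\tag{1}$$

The matrix $A$ is skew-symmetric and has even entries. For $j\ge1$ we have
$$\operatorname{tr}A^j=\operatorname{tr}(K\cdot K^{2j-1})=-\operatorname{tr}(K^{2j-1}\cdot K),$$
so that $\operatorname{tr}A^j=0$ and hence $\det(1-tA)=1$.

Let $z$ be another rational skew-symmetric matrix. We apply Lemma 3.1, over the even part of the Grassmann algebra, to
$$Y=y+\gamma K,\qquad Z=z+\delta K,$$
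and collect the terms which contain both $\gamma$ and $\delta$. Put $H=GG'=(1-t^2A^2)^{-1}$. The matrices $G,G',H$ commute with $K$. Moreover
$$\delta K\,\gamma K=\gamma\delta A,\qquad \gamma K\,\delta K=-\gamma\delta A.$$

First,
$$\operatorname{tr}W=\operatorname{tr}(zGyG')+\gamma\operatorname{tr}(zKH)+\delta\operatorname{tr}(yKH)+\gamma\delta\operatorname{tr}(AH),$$
and the last summand is zero. Hence the $\gamma\delta$-part of $(\operatorname{tr}W)^2$ is $2\gamma\operatorname{tr}(zKH)\,\delta\operatorname{tr}(yKH)$. This is an even function of $t$. Since $n-3$ is odd, it does not contribute.

Next, by the cyclicity of the trace, the $\gamma\delta$-part of $\operatorname{tr}(W^2)$ is
$$2\operatorname{tr}(zGyG'\,\delta K\,G\,\gamma K\,G')+2\operatorname{tr}(zG\,\gamma K\,G'\,\delta K\,GyG')=2\gamma\delta\operatorname{tr}\big(z\,G[y,AH]G'\big).$$
Let $\Phi$ be the coefficient of $t^{n-3}$ in $G[y,AH]G'$. The lemma gives $\operatorname{tr}(z\Phi)=0$ for all skew-symmetric $z$. Now $G^T=G'$, and $y$ and $AH$ are skew-symmetric. Thus $\Phi$ is itself skew-symmetric, and so $\Phi=0$.

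Expanding the series, we find
$$\Phi=\sum_{\substack{i+j+r=n-2\\ r\text{ odd}}}(-1)^jA^i\,(yA^r-A^ry)\,A^j.$$
The term $A^hyA^{n-2-h}$ arises once from $yA^r$ for each odd $r\le n-2-h$, and once from $A^ry$ for each odd $r\le h$. Its sign is $-(-1)^h$ in both cases. Hence its coefficient is
$$-(-1)^h\Big(\Big\lceil\frac{n-2-h}{2}\Big\rceil+\Big\lceil\frac h2\Big\rceil\Big)=-c_h.$$
The right-hand side of (1) is therefore $-\Phi=0$. ■

## 4 From orthogonal invariants to permutations

Let $\Omega=\{u_1,v_1,\dots,u_N,v_N\}$ be a set of $2N$ vector variables ranging over the column space $F^n$. Denote by $P$ the polynomial ring in the commuting variables $g_{ab}=g_{ba}$, where $a,b\in\Omega$. Let $J\subset P$ be the kernel of the evaluation $g_{ab}\mapsto a^Tb$. We use the second fundamental theorem for the orthogonal group, in the form given by De Concini and Procesi [3].

**Theorem 4.1** *The ideal $J$ is generated by the minors of order $n+1$ of the symmetric matrix $(g_{ab})$.*

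We grade $P$ by giving $g_{ab}$ degree one in $a$ and degree one in $b$. Let $P^{(1,\dots,1)}$ be the component of degree one in each element of $\Omega$. The minors are multihomogeneous. Hence $J\cap P^{(1,\dots,1)}$ is spanned by the products
$$\det(g_{ab})_{a\in A,\,b\in B}\cdot q,\tag{2}$$
where $A,B\subset\Omega$ are *disjoint* sets of size $n+1$, and $q$ is a monomial which is multilinear in the remaining elements of $\Omega$.

Define a ring homomorphism $\psi$ from $P$ to the polynomial ring in variables $z_{ij}$, $1\le i,j\le N$, by
$$\psi(g_{v_iu_j})=z_{ij},\qquad \psi(g_{u_iu_j})=\psi(g_{v_iv_j})=0.$$
We identify the monomial $z_{1\sigma(1)}\cdots z_{N\sigma(N)}$ with the permutation $\sigma$. In this way $\psi$ induces a linear map $P^{(1,\dots,1)}\to F\mathbb S_N$.

**Lemma 4.2** *The space $\psi(J\cap P^{(1,\dots,1)})$ lies in the span of the elements $\rho\,a_Ia_L$, where $\rho\in\mathbb S_N$ and $I,L$ are disjoint subsets of $\{1,\dots,N\}$ with $|I|+|L|=n+1$.*

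*Proof:* Consider a product (2), and put
$$I=\{i\mid v_i\in A\},\quad I'=\{j\mid u_j\in B\},\quad L=\{i\mid v_i\in B\},\quad L'=\{j\mid u_j\in A\}.$$
Since $A\cap B=\emptyset$, we have $I\cap L=I'\cap L'=\emptyset$. Moreover $|I|+|L'|=|I'|+|L|=n+1$.

After applying $\psi$, the matrix in (2) consists of two blocks, of sizes $|I|\times|I'|$ and $|L'|\times|L|$, and is zero elsewhere. Its determinant vanishes unless $|I|=|I'|$. In that case $|L|=|L'|$, and the determinant is
$$\pm\det(z_{ij})_{i\in I,\,j\in I'}\cdot\det(z_{ij})_{i\in L,\,j\in L'}.$$
If $\psi(q)\neq0$, this monomial describes a bijection from the complement of $I\cup L$ onto the complement of $I'\cup L'$. Extend it to a permutation $\rho$ with $\rho(I)=I'$ and $\rho(L)=L'$. The image of (2) is then $\pm\rho\,a_Ia_L$. ■

Let now $f$ be a multilinear $*$-polynomial in $x_1,\dots,x_{N-1}$. Its *star-free part* is the sum
$$f_0=\sum_{\sigma\in\mathbb S_{N-1}}\alpha_\sigma\,x_{\sigma(1)}\cdots x_{\sigma(N-1)}$$
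of those terms of $f$ in which no $x_i^*$ occurs. We attach to it the following combination of $N$-cycles:
$$\phi(f)=\sum_{\sigma\in\mathbb S_{N-1}}\alpha_\sigma\,\big(\sigma(1)\ \dots\ \sigma(N-1)\ N\big)\in F\mathbb S_N.$$
Distinct monomials give distinct cycles, so $\phi(f)=0$ if and only if $f_0=0$.

**Proposition 4.3** *If $f$ is a $*$-identity of $M_n(F)$ with the transpose, then $\phi(f)\in\psi(J\cap P^{(1,\dots,1)})$.*

*Proof:* Substitute $x_i=u_iv_i^T$ for $1\le i\le N$, so that $x_i^*=v_iu_i^T$. Let $w$ be a monomial of $f$. The $j$-th factor of $wx_N$ becomes $l_jr_j^T$, where $(l_j,r_j)=(u_i,v_i)$ if this factor is $x_i$, and $(l_j,r_j)=(v_i,u_i)$ if it is $x_i^*$. Hence $\operatorname{tr}(wx_N)$ is the evaluation of the monomial
$$g_w=g_{r_1l_2}\,g_{r_2l_3}\cdots g_{r_Nl_1}\in P^{(1,\dots,1)}.$$
Write $f=\sum\alpha_ww$. Since $\operatorname{tr}(fx_N)$ vanishes identically, we have $\sum\alpha_wg_w\in J$.

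Suppose that $w$ contains a star. The factor $x_N$ has none, so in the cyclic word $wx_N$ some $x_i$ is followed by some $x_j^*$. Then $g_{v_iv_j}$ divides $g_w$, and $\psi(g_w)=0$.

If instead $w=x_{i_1}\cdots x_{i_{N-1}}$, then $\psi(g_w)=z_{i_1i_2}\cdots z_{i_{N-1}N}\,z_{Ni_1}$, which is the cycle $(i_1\ \dots\ i_{N-1}\ N)$. It follows that $\psi(\sum\alpha_wg_w)=\phi(f)$. ■

## 5 Linear independence: the transpose involution

In this section the characteristic of $F$ is zero or greater than $N$.

**Lemma 5.1** *Let $f$ be a multilinear $*$-identity of degree $N-1$ of $M_n(F)$ with the transpose. Every partition $\mu$ in the support of $\phi(f)$ satisfies*
$$\mu_1'+\mu_2'\ge n+1\qquad\text{and}\qquad\mu_1+\mu_2\ge n+1.$$

*Proof:* By Lemma 4.2 and Proposition 4.3, some product $a_Ia_L$, with $I,L$ disjoint and $|I|+|L|=n+1$, acts non-trivially on the simple module of shape $\mu$. Restrict this module to the symmetric group on $I\cup L$. The product acts non-trivially on some constituent, whose shape $\nu\vdash n+1$ is contained in $\mu$ by the branching rule.

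By Frobenius reciprocity, $\nu$ occurs in the module induced from the sign representation of $\mathbb S_I\times\mathbb S_L$. By Pieri's rule, $\nu$ has at most two columns. So the first two columns of $\mu$ contain at least $n+1$ boxes.

All $N$-cycles have the same sign, and hence $\omega(\phi(f))=\pm\phi(f)$. The support of $\phi(f)$ is therefore closed under conjugation of partitions. The first inequality, applied to $\mu'$, gives the second. ■

**Proposition 5.2** *Suppose that $M_n(F)$ with the transpose has a multilinear $*$-identity of degree $N-1$. Then $N\ge2n-2$. If $N=2n-2$, then for every such identity $f$ all the partitions in the support of $\phi(f)$ contain the square $(2,2)$.*

*Proof:* Exchanging $x_i$ and $x_i^*$, for any fixed $i$, transforms $*$-identities into $*$-identities. By such exchanges we can remove all stars from a chosen monomial with non-zero coefficient. So there is a $*$-identity $f$ of degree $N-1$ with $\phi(f)\ne0$.

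Let $\mu$ be in the support of $\phi(f)$, for any such $f$. Denote by $c\le4$ the number of boxes of $\mu$ which lie both in the first two rows and in the first two columns. Lemma 5.1 gives
$$N\ge(\mu_1+\mu_2)+(\mu_1'+\mu_2')-c\ge2n+2-c.$$
Thus $N\ge2n-2$, and equality forces $c=4$. ■

**Lemma 5.3** *If $N=2n-2$ and $n\in\{2,3\}$, there is no multilinear $*$-identity of degree $N-1$ for the transpose.*

*Proof:* Otherwise we may choose one, say $f$, with $\phi(f)\ne0$. For $n=2$ we have $N=2$, and no partition of 2 contains $(2,2)$.

For $n=3$ we have $N=4$, so $\phi(f)\in I_{(2,2)}$. The Klein four-group acts trivially on the module of shape $(2,2)$. Hence the coefficients of $\phi(f)$ are constant on its cosets. Every coset which contains a 4-cycle contains also a transposition, whose coefficient in $\phi(f)$ is zero. This gives $\phi(f)=0$, a contradiction. ■

## 6 Reduction to smaller matrices: the symplectic involution

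Let $V$ be a symplectic space, and give $\operatorname{End}V$ the adjoint involution. Let $V=V_1\oplus V_2$ be an orthogonal decomposition into non-zero symplectic subspaces. The following lemma is a form of the usual staircase argument.

**Lemma 6.1** *Let $f$ be a typed identity of $\operatorname{End}V$. Fix a set $T$ of its variables and a further variable $x_l\notin T$. For each multilinear word $w$ in the variables of $T$, let $w\,x_l\,f_w$ be the sum of the terms of $f$ which begin with $w\,x_l$. Then*
$$\sum_w w\otimes f_w=0$$
*for all substitutions, respecting the types, of the variables of $T$ in $\operatorname{End}V_1$ and of the variables of the $f_w$ in $\operatorname{End}V_2$.*

*Proof:* Take $c\in\operatorname{Hom}(V_2,V_1)$, and substitute $x_l=c\pm c^*$ according to its type. A monomial contributes to the block $\operatorname{Hom}(V_2,V_1)$ of the value of $f$ only if the variables before $x_l$ are exactly those of $T$. This block is therefore $\sum_w w\,c\,f_w$. It vanishes for every $c$, which is equivalent to the claim. ■

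**Proposition 6.2** *Let the characteristic of $F$ be zero or greater than 5. Then $d_s(2m)\ge3m-1$ for all $m\ge1$.*

*Proof:* We use induction on $m$. For $m=1$ both $R^+$ and $R^-$ are non-zero, so there is no identity of degree 1. Let $m\ge2$, and suppose that $R=M_{2m}(F)$ has a typed identity $f$ of degree $d=3m-2\geq4$.

The polynomial $f^*$ is also an identity, and one of $f\pm f^*$ is non-zero. So we may assume that $f^*=\varepsilon f$ with $\varepsilon=\pm1$. Introduce a variable $x_{d+1}$ with $x_{d+1}^*=\varepsilon x_{d+1}$. Let $\theta$ be the image of $fx_{d+1}$ in the vector space whose basis consists of the multilinear words up to cyclic rotation. Then $\theta^*=\theta$.

For each $i$ there is a unique multilinear polynomial $f_i$, in the variables other than $x_i$, such that $\theta$ is the image of $f_ix_i$. From $\theta^*=\theta$ it follows that $f_i$ is symmetric if $x_i$ is symmetric, and skew if $x_i$ is skew. Moreover $\operatorname{tr}(f_ix_i)=\operatorname{tr}(fx_{d+1})$ vanishes on $R$. Since the trace form is non-degenerate on $R^\pm$, every $f_i$ is a typed identity.

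Let $x_i,x_a,x_b,x_l$ be four distinct variables. Apply Lemma 6.1 to $f_i$, with $\dim V_1=2$ and $T=\{x_a,x_b\}$. We get a relation
$$x_ax_b\otimes g+x_bx_a\otimes g'=0,$$
where $g$ and $g'$ are multilinear of degree $d-3=3(m-1)-2$. By induction, no non-zero typed polynomial of this degree vanishes on $\operatorname{End}V_2$. There are two cases.

- Suppose that $x_a$ and $x_b$ are both skew. The skew elements of $\operatorname{End}V_1$ form $sl_2$, so we may take $x_a=e_{12}$ and $x_b=e_{21}$. The products $e_{11}$ and $e_{22}$ are linearly independent, whence $g=g'=0$.
- Suppose that one of $x_a,x_b$ is symmetric. Substitute 1 for it, and a non-zero element for the other. This gives $g+g'=0$.

Thus the coefficient of a cyclic word in $\theta$ changes sign when two adjacent letters are exchanged, and it is zero when two skew letters are adjacent. By the first property, all the coefficients are non-zero. By the second, at most one variable is skew. Choose $i$ so that all the variables other than $x_i$ are symmetric. Then $f_i$ is a non-zero multiple of the standard polynomial, and so $s_{3m-2}$ vanishes on $R^+$.

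To see that this is impossible, write $M_4(F)$ as the algebra of $2\times2$ matrices over $M_2(F)$. Its symplectic involution is $(q_{ij})^*=(\bar q_{ji})$, where $\bar q$ is the adjugate of $q$. Consider the five symmetric elements
$$\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\begin{pmatrix}0&q\\\bar q&0\end{pmatrix},$$
where $q$ runs over an orthonormal basis of $M_2(F)$ for the quadratic form $\det$. They are invertible and anticommute in pairs. Since $5!\neq0$ in $F$, neither $s_4$ nor $s_5$ vanishes on the symmetric elements of $M_4(F)$. This is a contradiction if $m=2$.

If $m\ge3$, apply Lemma 6.1 to $s_{3m-2}$, with $\dim V_1=4$ and $|T|=5$. The resulting relation is $s_5\otimes s_{3m-8}=0$. Hence $s_{3(m-2)-2}$ vanishes on the symmetric elements of $M_{2(m-2)}(F)$, contrary to the induction hypothesis. ■

## 7 Main results

**Theorem 7.1** *Let $n\ge2$, and let $F$ be a field of characteristic zero or greater than $2n-2$. The algebra $M_n(F)$ with the transpose involution has no $*$-identity of degree less than $2n-3$. More precisely:*

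  *i) $d_t(n)=2n-3$ for every even $n\ge4$, and this degree is attained by $p_n$;*

  *ii) $2n-3\le d_t(n)\le2n-2$ for every odd $n\geq5$;*

  *iii) $d_t(2)=2$ and $d_t(3)=4$.*

*The same statements hold for the least degree of a weak polynomial identity of the pair $(M_n(F),so_n(F))$.*

*Proof:* By Section 2, a $*$-identity of degree $d$ yields a multilinear one of degree $d$. If $d\le2n-3$, then $N=d+1\le 2n-2$ and the assumption of Section 5 holds. Proposition 5.2 gives $d\ge2n-3$, and Lemma 5.3 excludes equality for $n=2,3$.

For even $n\ge4$, the upper bound is Proposition 3.2. For every $n\geq2$, the polynomial $s_{2n-2}$ vanishes on the skew-symmetric $n\times n$ matrices, by the theorem of Kostant and Rowen [10, 16]. Both upper bounds come from weak identities of $(M_n(F),so_n(F))$, and every such weak identity is a $*$-identity of the same degree. This proves the last assertion as well. ■

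The values for $n\le4$ belong to the range studied in [2]; they are included for completeness.

**Theorem 7.2** *Let $n$ be even, and let $F$ be a field of characteristic zero or greater than 5. The algebra $M_n(F)$ with the symplectic involution has no $*$-identity of degree less than $\frac32n-1$.*

*Proof:* This is Proposition 6.2, together with the extension of scalars of Section 2. ■

Since an involution of the first kind becomes the transpose or the symplectic one over the algebraic closure of the center, we obtain the following consequence.

**Corollary 7.3** *Let $R$ be a central simple algebra of degree $n$ over a field of characteristic zero, with an involution of the first kind. Suppose that $R$ satisfies a $*$-identity of degree $d$. Then $n\le\frac12(d+3)$ if the involution is orthogonal, and $n\le\frac23(d+1)$ if it is symplectic.*

We conclude with a necessary condition on the identities which attain the bound of Theorem 7.1.

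**Proposition 7.4** *Let $F$ have characteristic zero, and let $f$ be a multilinear $*$-identity of degree $2n-3$ of $M_n(F)$ with the transpose. Then its star-free part $f_0$ vanishes on $M_{1,1}(E)$.*

*Proof:* By a theorem of Razmyslov [14], an element of $F\mathbb S_N$ defines a multilinear supertrace identity of $M_{1,1}(E)$ if and only if every partition in its support contains $(2,2)$. By Proposition 5.2, this applies to $\phi(f)$. Hence $\operatorname{str}(f_0\,x_N)$ vanishes on $M_{1,1}(E)$. The supertrace form is non-degenerate, because $E$ has infinite rank. Therefore $f_0$ vanishes as well. ■

## References

[1] S. A. Amitsur, J. Levitzki, Minimal identities for algebras, *Proc. Amer. Math. Soc.* 1 (1950), 449–463.

[2] A. D'Amour, M. Racine, $*$-polynomial identities of matrices with the transpose involution: the low degrees, *Trans. Amer. Math. Soc.* 351 (1999), 5089–5106.

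[3] C. De Concini, C. Procesi, A characteristic free approach to invariant theory, *Adv. Math.* 21 (1976), 330–354.

[4] O. M. Di Vincenzo, R. La Scala, Knuth-Robinson-Schensted correspondence and weak polynomial identities of $M_{1,1}(E)$, arXiv preprint (2002).

[5] V. Drensky, Weak polynomial identities and their applications, *Commun. Math.* 29 (2021), 291–324.

[7] V. Drensky, A. Giambruno, On the $*$-polynomial identities of minimal degree for matrices with involution, *Boll. Un. Mat. Ital. A* (7) 9 (1995), 471–482.

[8] A. Giambruno, On $*$-polynomial identities for $n\times n$ matrices, *J. Algebra* 133 (1990), 433–438.

[9] J. D. Hill, Polynomial identities for matrices symmetric with respect to the symplectic involution, *J. Algebra* 349 (2012), 8–21.

[10] B. Kostant, A theorem of Frobenius, a theorem of Amitsur–Levitski and cohomology theory, *J. Math. Mech.* 7 (1958), 237–264.

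[11] A. A. Lopatin, A. N. Zubkov, Semi-invariants of mixed representations of quivers, *Transform. Groups* 12 (2007), 341–369.

[12] Yu. P. Razmyslov, On a problem of Kaplansky, *Math. USSR-Izv.* 7 (1973), 479–496.

[13] Yu. P. Razmyslov, Trace identities of full matrix algebras over a field of characteristic zero, *Math. USSR-Izv.* 8 (1974), 727–760.

[14] Yu. P. Razmyslov, Trace identities and central polynomials in the matrix superalgebras $M_{n,k}$, *Math. USSR-Sb.* 56 (1987), 187–206.

[15] S. Rosset, A new proof of the Amitsur–Levitski identity, *Israel J. Math.* 23 (1976), 187–188.

[16] L. H. Rowen, Standard polynomials in matrix algebras, *Trans. Amer. Math. Soc.* 190 (1974), 253–284.

[17] L. H. Rowen, A simple proof of Kostant's theorem, and an analogue for the symplectic involution, *Contemp. Math.* 13 (1982), 207–215.
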